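\documentclass[11pt,a4paper]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pav}{\mathrm{pav}}

\title{Justified Representation Makes Consistent Extensions\\ of the D'Hondt Method Intractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider approval-based multiwinner rules that are consistent, in the sense that a committee chosen by two electorates is also chosen by their union. Rules that rely on a fixed order of the candidates can combine consistency and polynomial running time either with justified representation or with the D'Hondt method on party lists, and it was left open whether one rule can offer both. We show that no rule can, unless $\mathrm{NP}=\mathrm{RP}$. We assume neither neutrality nor continuity, and we invoke the D'Hondt method only for lists of one or two candidates. The proof shows that such a rule must maximize a score, and then bounds this score from above by the D'Hondt method and from below by justified representation.
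\end{abstract}

\section{Introduction}

Suppose that two regions hold the same election and arrive at the same assembly. If their ballots had been counted together, one would expect this assembly to be elected again. This requirement is known as \emph{consistency}, and it has been central to voting theory since the work of \citet{Smith73} and \citet{Young75}. When citizens vote for party lists, it is easy to meet. The D'Hondt method is consistent, it represents parties proportionally, and it can be carried out by hand.

Matters are less simple when each voter may approve any set of candidates. A rule for such elections should \emph{extend the D'Hondt method}, that is, agree with it whenever the ballots happen to follow party lines. It should also protect groups that do not form a party. The standard minimal guarantee is \emph{justified representation} (JR), under which a group that is large enough to deserve a seat, and agrees on a candidate, cannot be ignored altogether \citep{ABC17}. Proportional Approval Voting (PAV) is consistent, satisfies JR, and extends the D'Hondt method \citep{ABC17,BLS18}, but it is NP-hard to compute \citep{AGG15,SFL16}. Phragm\'en's sequential rule has the last two properties and runs in polynomial time \citep{BFJL24,BLS18}, but it is not consistent.

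For rules that treat all candidates alike, there is an explanation. \citet{LS21} showed that, among rules that rank committees, PAV is the only symmetric, consistent, and continuous extension of the D'Hondt method; see \citet{DL24} for characterizations of rules that only choose committees. A recent preprint \citep{CP26} proves a hardness result for consistent rules that are \emph{neutral}, and then shows that the picture changes once neutrality is given up. It proposes two consistent polynomial-time rules, HAVOC and SIFT, both based on a fixed order of the candidates. The first extends the D'Hondt method and the second satisfies JR. It leaves open whether a single consistent polynomial-time rule can achieve both.

We answer this question in the negative. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm finds a winning committee of a consistent rule that satisfies JR and extends the D'Hondt method. The rule may favor candidates and break ties in any way, and it need not be continuous. Like \citet{LS21}, we allow party lists of any length.\footnote{Some treatments, such as that of \citet{LS23}, impose the D'Hondt method only when every list is long enough to fill the whole committee. Our proof uses lists of one and two candidates, and it does not cover this weaker requirement.}

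Without neutrality and continuity, the characterizations above are unavailable, and three difficulties arise. First, a single ballot may exclude a committee no matter how many other voters support it. Second, the candidate who receives a party's seat may depend arbitrarily on the rest of the committee. Third, JR leaves the rule about one seat to use as it pleases. We deal with the first difficulty by showing that JR makes excluded committees rare, which is enough to construct a score that the rule maximizes. We deal with the other two by placing the hard instance at a random position among the candidates.

Section~\ref{sec:model} introduces the setting. Section~\ref{sec:score} constructs the score, Section~\ref{sec:hard} derives the hardness result, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Approval-Based Multiwinner Elections and Party Lists}
\label{sec:model}

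In this section we define the three properties that we study. For a set $S$ we write $S+c$ for $S\cup\{c\}$ and $S-c$ for $S\setminus\{c\}$. The indicator vector of $S$ is $\one_S$, and $x(S)=\sum_{c\in S}x_c$ for a vector $x$.

\subsection{Multiwinner Rules}

There is a set $C$ of $m$ candidates, and a \emph{committee} is a subset of $C$ of a given size $k<m$. A \emph{ballot} is a nonempty subset of $C$. A \emph{profile} $P$ is a nonempty finite multiset of ballots, $|P|$ is its number of voters, and $P+P'$ is the union of two profiles. A \emph{rule} $\calR$ assigns to each $C$, $k$, and $P$ a nonempty set $\calR(P)$ of winning committees. It is \emph{computable in polynomial time} if a deterministic polynomial-time algorithm, given $C$, $k$, and the list of all ballots, outputs some member of $\calR(P)$.

\begin{definition}[Consistency]
A rule $\calR$ is \emph{consistent} if $\calR(P+P')=\calR(P)\cap\calR(P')$ whenever this intersection is nonempty.
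\end{definition}

\begin{definition}[Justified representation]
A rule $\calR$ satisfies \emph{JR} if, for all $W\in\calR(P)$ and $d\in C$, fewer than $|P|/k$ voters approve $d$ and no member of $W$.
\end{definition}

The outcome of a consistent rule does not change when the whole profile is replicated. We can therefore allow ballots to have nonnegative rational multiplicities. We identify a vector $x\in\rats_{\ge0}^C$ with the profile in which $x_c$ voters approve only $c$, and we call such ballots \emph{single votes}.

\subsection{The D'Hondt Method}

In a \emph{party-list profile}, $C$ is partitioned into lists $C_1,\dots,C_p$, and the ballots consist of $v_i>0$ copies of $C_i$ for each $i$. The D'Hondt method forms the quotients $v_i/1,\dots,v_i/|C_i|$ of all lists and awards one seat for each of the $k$ largest.

\begin{definition}[Extending the D'Hondt method]
A rule $\calR$ \emph{extends the D'Hondt method} if, for every party-list profile $P$ and every $W\in\calR(P)$,
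\[
\frac{v_i}{|W\cap C_i|}\ \ge\ \frac{v_l}{|W\cap C_l|+1}
\qquad\text{whenever $W\cap C_i\neq\emptyset$ and $C_l\not\subseteq W$.}
\]
\end{definition}

The definition does not say which members of a list are elected. When all lists have length one, it implies that $\calR$ \emph{respects plurality}: if $x$ is positive and every member of $W$ has more single votes than every non-member, then $\calR(x)=\{W\}$.

The next example, an order-based rule in the spirit of those in \citet{CP26}, shows that consistency and the D'Hondt method alone cause no computational difficulty.

\begin{example}\label{ex:additive}
Fix an order of the candidates. Let each voter give $1/i$ points to the $i$-th candidate on her ballot, and select the committees with the most points. This rule is consistent and easy to compute. On party lists the points are the D'Hondt quotients, so the rule extends the D'Hondt method. However, it violates JR. Let $k=2$, let three voters approve $\{c,d\}$, and let three further voters approve $\{a_i,a_i',b\}$ for $i=1,2,3$, where $b$ comes last in the order. Then $c$ and $d$ both have at least $3/2$ points and all other candidates have at most one point. The supporters of $b$, who make up half of the electorate, are unrepresented.
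\end{example}

\section{Consistent Rules as Score Maximizers}
\label{sec:score}

In this section we fix a profile $G$ and study how the outcome changes when single votes are added to it. Throughout the rest of the paper, $j\ge10$ is an integer, $k=10j$, $F$ is a fixed set of $9j$ candidates, and $\calK$ is the family of committees that contain $F$.

\begin{theorem}\label{thm:score}
Let $\calR$ be consistent, satisfy JR, and respect plurality. For every profile $G$ there is a function $\beta_G\colon\calK\to\reals\cup\{-\infty\}$ with the following property. For every $x\in\rats_{\ge0}^C$, each $W\in\calR(G+x)\cap\calK$ has finite $\beta_G(W)$ and maximizes $x(W)+\beta_G(W)$ over $\calK$.
\end{theorem}

The proof occupies the remainder of this section, in which $\calR$ and $G$ are as in the theorem. It starts, as do the proofs of \citet{Smith73} and \citet{Young75}, by separating convex winning regions. Its overall aim, passing from pairwise comparisons to one global objective, is also familiar from mechanism design \citep{SY05}.

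\subsection{Winning Regions}

Let $D_W\subseteq\reals_{\ge0}^C$ be the closure of the set $\{x\in\rats_{\ge0}^C: W\in\calR(G+x)\}$. We call $W$ \emph{viable} if $D_W\neq\emptyset$. A \emph{separator from $W$ to $W'$} is a non-constant affine function $h$ with $h\ge0$ on $D_W$ and $h\le0$ on $D_{W'}$. For $x,q\in\reals_{\ge0}^C$, we say that $W$ \emph{survives along $(x,q)$} if $x+Mq\in D_W$ for arbitrarily large $M$.

\begin{lemma}\label{lem:regions}
\begin{enumerate}
\item[(i)] Any two distinct viable committees $W,W'$ have a separator. The gradient of every separator from $W$ to $W'$ is nonnegative on $W\setminus W'$, nonpositive on $W'\setminus W$, and zero elsewhere, and its entries sum to zero.
\item[(ii)] For all $x,q\ge0$, some committee survives along $(x,q)$, and every such committee contains all candidates $c$ with $q_c>q(C)/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By consistency, the rational points at which $W$ wins are closed under rational convex combinations. Hence $D_W$ is convex, and $W$ wins at every rational interior point of $D_W$. Let $T_W$ be the cone of vectors $y\ge0$ with $\min_{c\in W}y_c\ge\max_{c\notin W}y_c$. Since $\calR$ respects plurality, $D_W+T_W\subseteq D_W$. In particular, the region of a viable committee has interior points.

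Suppose that the interiors of $D_W$ and $D_{W'}$ share a rational point $x$. Choose a small rational $y$ with $\calR(y)=\{W\}$ such that $x+y$ is interior to $D_{W'}$. Then $W'\in\calR(G+x+y)$, whereas consistency gives $\calR(G+x+y)=\{W\}$. Thus the interiors are disjoint and a separator exists. Its gradient $\nu$ has nonnegative inner product with $T_W$ and nonpositive inner product with $T_{W'}$. The cone $T_W$ contains $\one_C$, the vectors $\one_{\{c\}}$ for $c\in W$, and the vectors $\one_{C-c}$ for $c\notin W$. Testing $\nu$ against these vectors, and against the corresponding ones for $W'$, proves (i).

The finitely many closed sets $D_W$ cover $\reals_{\ge0}^C$, so a survivor exists. By JR, every $z\in D_W$ satisfies $z_c\le(|G|+z(C))/k$ for all $c\notin W$. Setting $z=x+Mq$ and letting $M$ grow proves (ii).
\end{proof}

We will repeatedly use the following observation. If $W$ survives along $(x,q)$ and $h$ is a separator from $W$ to another committee, with gradient $\nu$, then
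\begin{equation}\label{eq:survive}
\langle\nu,q\rangle\ge0,\qquad\text{and}\qquad h(x)\ge0\ \text{ if }\ \langle\nu,q\rangle=0.
\end{equation}

The \emph{distance} between $W$ and $W'$ is $|W\setminus W'|$, and committees at distance one are \emph{adjacent}. By Lemma~\ref{lem:regions}(i), for adjacent viable committees we can fix numbers $t(W,W')=-t(W',W)$ such that
\begin{equation}\label{eq:delta}
\Delta_{W,W'}(x)=x(W)-x(W')+t(W,W')
\end{equation}
is a separator from $W$ to $W'$. We also put $t(W,W)=0$.

\subsection{Viable Committees Are Abundant}

We cannot assume that every committee is viable. The next two lemmas show that JR leaves room for only a few exceptions.

\begin{lemma}\label{lem:double}
Let $W$ be viable, let $d\notin W$, and let $a,b\in W$ be distinct candidates such that neither $W-a+d$ nor $W-b+d$ is viable. Then $W'=W-a-b+d+y$ is viable for some $y\notin W+d$. For every such $W'$, the gradient of every separator from $W$ to $W'$ is a positive multiple of $\one_W-\one_{W'}$.
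\end{lemma}

\begin{proof}
Let $S$ be any set of $k-1$ candidates. A survivor along $(0,\one_S)$ contains $S$, so $S+y$ is viable for some $y$. Taking $S=W-a-b+d$ proves the first statement.

Now suppose that $S+y$ is viable and that $S+z$, with $z\notin S$, is not. We claim that the gradient $\nu$ of any separator from $S+y$ to another viable committee satisfies $\langle\nu,\one_{S+z}\rangle\ge0$. Let $q=\one_S+\theta\one_{\{z\}}$ with $0\le\theta<1$, and let $x$ be a large multiple of $\one_{\{y\}}$. A survivor along $(x,q)$ has the form $S+y'$, and $q_y=q_{y'}=0$. If $y'\neq y$, then $\Delta_{S+y',S+y}(x)<0$, contrary to \eqref{eq:survive}. Hence $S+y$ survives and $\langle\nu,q\rangle\ge0$. The claim follows as $\theta\to1$.

Let $\nu$ be the gradient of a separator from $W$ to $W'$. The non-viable committee $W-a+d$ is adjacent to both $W$ and $W'$. Applying the claim on both sides gives $\nu_b+\nu_d=\langle\nu,\one_{W-a+d}\rangle=0$. Symmetrically, $\nu_a+\nu_d=0$. The entries of $\nu$ sum to zero, so $\nu_y=\nu_d$, and Lemma~\ref{lem:regions}(i) gives the sign.
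\end{proof}

\begin{lemma}\label{lem:dense}
Let $W$ be viable and let $d\notin W$.
\begin{enumerate}
\item[(i)] If $q_d>q_a+q_b$ for two distinct $a,b\in W$, then $W$ does not survive along any $(x,q)$.
\item[(ii)] There are at most two candidates $w\in W$ for which $W-w+d$ is not viable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), there is a separator from $W$ to $W-a+d$, to $W-b+d$, or to a committee $W'$ as in Lemma~\ref{lem:double}. In each case its gradient has negative inner product with $q$, and \eqref{eq:survive} applies.

For (ii), assume that there are three such candidates $w_1,w_2,w_3$. Let $q$ equal $3/5$ on these three, $1$ on the other $k-2$ members of $W+d$, and $0$ elsewhere. Since $q(C)<k$, a survivor $V$ along $(0,q)$ contains all candidates of weight $1$ and two more. These two cannot both be among $w_1,w_2,w_3$, because $V$ is viable. By (i), they cannot both have weight $0$. So, up to relabeling, $V=W-w_1-w_2+d+y$ with $q_y=0$. But $q(V)-q(W)=1-6/5<0$, which contradicts Lemma~\ref{lem:double} and \eqref{eq:survive}.
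\end{proof}

This allows us to confine the competition to a chosen set of candidates. For $S\subseteq U\subseteq C$ with $|S|<k<|U|$, let $q_{S,U}=(m+1)\one_S+\one_{U\setminus S}$.

\begin{lemma}\label{lem:local}
Let $V$ survive along $(x,q_{S,U})$. Then $S\subseteq V$ and $|V\setminus U|\le1$. Moreover, $V\subseteq U$ if there is a separator with gradient $\one_V-\one_{V'}$ from $V$ to some viable $V'$ with $S\subseteq V'\subseteq U$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:regions}(ii) and the second from Lemma~\ref{lem:dense}(i). If $|V\setminus U|=1$, then $q_{S,U}(V)=q_{S,U}(V')-1$, which contradicts \eqref{eq:survive}.
\end{proof}

\subsection{From Single Exchanges to a Score}

A \emph{walk} is a sequence of viable committees in which consecutive terms are adjacent or equal. We now show that the numbers $t(W,W')$ add up to zero around short closed walks. The argument contracts walks through triangles, much as one does in the basis graph of a matroid \citep{Maurer73}.

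\begin{lemma}\label{lem:cycle}
For every walk $W_0,\dots,W_L=W_0$ with $3L<k$, we have $\sum_{i=0}^{L-1}t(W_i,W_{i+1})=0$.
\end{lemma}

\begin{proof}
We first treat triangles and then reduce the general case to them.

\paragraph{Step 1.}
Let $V_1,V_2,V_3$ be pairwise adjacent viable committees, with intersection $S$ and union $U$. Then $|U\setminus S|=3$, and these are the only committees between $S$ and $U$. A committee that contains $S$ and has exactly one member outside $U$ is adjacent to one of them. By Lemma~\ref{lem:local}, every survivor along $(x,q_{S,U})$ is therefore one of $V_1,V_2,V_3$.

The function $\Delta_{V_1,V_2}+\Delta_{V_2,V_3}+\Delta_{V_3,V_1}$ is a constant $\sigma$. The first two terms have linearly independent gradients, so there is an $x$ at which all three terms equal $\sigma/3$. Adding a constant to all coordinates makes $x$ nonnegative. If $\sigma\neq0$, then \eqref{eq:survive} excludes all three committees along $(x,q_{S,U})$, which is impossible. Thus $\sigma=0$.

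\paragraph{Step 2.}
We use induction on the size of $\bigcup_iW_i$. If it is $k$, there is nothing to prove. Otherwise, delete repetitions so that consecutive terms are adjacent, and let $U_i=W_i\cup W_{i+1}$, with indices taken cyclically. At least $k-L>2L$ candidates belong to every $W_i$. By Lemma~\ref{lem:dense}(ii), one of them, say $f$, is such that $W_i'=U_i-f$ is viable for all $i$. The committees $W_{i-1}'$ and $W_i'$ both contain $W_i-f$, so the $W_i'$ form a closed walk. By Step~1,
\begin{align*}
t(W_i,W_{i+1})&=t(W_i,W_i')+t(W_i',W_{i+1}),\\
t(W_{i-1}',W_i')&=t(W_{i-1}',W_i)+t(W_i,W_i').
\end{align*}
Summing over $i$ shows that the two walks have the same total. The new walk is no longer than the old one, and its union has lost $f$, so the induction hypothesis applies.
\end{proof}

Two viable committees $W,W'$ at distance $r$ are joined by a walk of length at most $r+1$. Indeed, as long as $r\ge3$, Lemma~\ref{lem:dense}(ii) provides an exchange that reduces the distance. If $W=T+a+b$ and $W'=T+c+d$, the same lemma provides $f\in T$ such that $W-f+c$ and $W'-f+a$ are viable, and these two committees are adjacent.

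For viable committees at distance at most $j$, we can now define $t(W,W')$ as the sum of $t$ along any walk of length at most $j+1$ from $W$ to $W'$. Since $9(j+1)<k$, Lemma~\ref{lem:cycle} shows that this is well defined, and that
\begin{equation}\label{eq:additive}
t(W,W')+t(W',W'')=t(W,W'')
\end{equation}
whenever the three distances are at most $j$. We extend \eqref{eq:delta} to such pairs, and we call a pair \emph{settled} if $\Delta_{W,W'}$ is a separator from $W$ to $W'$.

\begin{lemma}\label{lem:settled}
Every pair of distinct viable committees at distance at most $j$ is settled.
\end{lemma}

\begin{proof}
Adjacent pairs are settled by definition. Consider $W,W'$ at distance $r$ with $2\le r\le j$, and assume that all pairs at smaller distance are settled. We give a criterion and then apply it in two cases.

\paragraph{Step 1.}
Let $U=W\cup W'$ and $S\subseteq W\cap W'$. Let $\calI$ consist of the viable committees $V\notin\{W,W'\}$ with $S\subseteq V\subseteq U$. We claim that the pair $W,W'$ is settled provided that
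\begin{enumerate}
\item[(a)] every $V\in\calI$ forms a settled pair with $W$ and with $W'$;
\item[(b)] for every $x\ge 0$, every survivor along $(x,q_{S,U})$ is a subset of $U$; and
\item[(c)] at least two members of $\calI$ contain some, but not all, candidates of $W'\setminus W$.
\end{enumerate}
For $V\in\calI\cup\{W,W'\}$ let $\varphi_V(x)=x(V)+t(V,W)$. Committees inside $U$ are at distance at most $r$, so \eqref{eq:additive} gives $\Delta_{V,V'}=\varphi_V-\varphi_{V'}$ within this family. Let $\psi=\max_{V\in\calI}\varphi_V$ and $u=\one_W-\one_{W'}$, and note that $u(W')<u(V)<u(W)$ for all $V\in\calI$. Let $H$ be the hyperplane $\varphi_W=\varphi_{W'}$, and let $h$ be any separator from $W$ to $W'$. Adding multiples of $\one_C$ or $q_{S,U}$ to $x$ changes neither $h$ nor any difference $\varphi_V-\varphi_{V'}$.

We first show that $h$ vanishes at every $x\in H$ with $\varphi_W(x)=\psi(x)$. We may assume that $x$ is positive. For small $\varepsilon>0$, we have $\varphi_W>\psi>\varphi_{W'}$ at the point $x+\varepsilon u$. By (a), (b), and \eqref{eq:survive}, only $W$ can survive along $(x+\varepsilon u,q_{S,U})$. Hence $h(x+\varepsilon u)\ge0$, and so $h(x)\ge0$. The symmetric argument with $-u$ gives $h(x)\le0$.

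Now assume that some $x\in D_W$ has $\varphi_W(x)<\varphi_{W'}(x)$. By (a), $\varphi_W(x)\ge\psi(x)$. Moving from $x$ in direction $u$, we reach a point of $H$ at which $\varphi_W>\psi$. So the polyhedron
\[
\Pi=\{z\in H:\varphi_V(z)\le\varphi_W(z)\text{ for all }V\in\calI\}
\]
has nonempty interior in $H$. Let $V_1,V_2$ be two committees as in (c). There are no $\alpha\ge0$ and $\kappa\in\reals$ with
\[
\one_{V_1}-\one_W=\alpha(\one_{V_2}-\one_W)+\kappa u .
\]
Indeed, both $\one_{V_1}$ and $\one_{V_2}$ take the values $0$ and $1$ on $W'\setminus W$, which would force $\alpha=1$, $\kappa=0$, and $V_1=V_2$. Thus the constraints of $V_1$ and $V_2$ define half-spaces of $H$ with different outer directions, and $\Pi$ is neither $H$ nor a half-space of $H$. It follows that $\Pi$ has at least two facets, which together affinely span $H$. We have seen that $h$ vanishes on the boundary of $\Pi$ in $H$, so it vanishes on all of $H$. By Lemma~\ref{lem:regions}(i), $h$ is a positive multiple of $\varphi_W-\varphi_{W'}$. Then $h(x)<0$, contradicting $x\in D_W$. The same argument applies to $D_{W'}$, because a member of $\calI$ as in (c) has the analogous property for the two differences that we use, namely that $\Pi$ has two facets whenever it has interior points. This proves the claim.

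\paragraph{Step 2.}
Take $S=W\cap W'$ and suppose that $|\calI|\ge2$. By Lemma~\ref{lem:dense}(ii), this is always the case if $r\ge3$. Condition (c) is immediate, and (a) holds by the induction hypothesis. A committee that contains $S$ and has exactly one member outside $U$ is within distance $r-1$ of $W$ or of $W'$. Hence (b) follows from the induction hypothesis and Lemma~\ref{lem:local}.

\paragraph{Step 3.}
It remains to consider $r=2$, say $W=T+a+b$ and $W'=T+c+d$. By Lemma~\ref{lem:dense}(ii), there is an $f\in T$ such that, for $S=T-f$, all four committees consisting of $S$ and three of $a,b,c,d$ are viable; at most eight choices of $f$ fail. We verify the criterion for this $S$.

Members of $\calI$ that contain $f$ are adjacent to $W$ and $W'$. The committee $S+a+b+c$ is adjacent to $W$. It is at distance two from $W'$, and the viable committees $S+a+c+d$ and $S+b+c+d$ lie between the two, so this pair is settled by Step~2. The other three committees are symmetric, which proves (a). Any two of $f,a,b,c,d$ belong to a common member of $\calI\cup\{W,W'\}$. Thus a committee that contains $S$ and has exactly one member outside $U$ is adjacent to such a member, and (b) follows from Lemma~\ref{lem:local}. Finally, $S+a+b+c$ and $S+a+b+d$ witness (c).
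\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:score}]
Any two committees in $\calK$ are at distance at most $j$. By Lemma~\ref{lem:regions}(ii), applied to $q=\one_F$, some $W_0\in\calK$ is viable. Put $\beta_G(W)=t(W,W_0)$ for viable $W\in\calK$, and $\beta_G(W)=-\infty$ otherwise. If $W\in\calR(G+x)\cap\calK$, then $x\in D_W$. For every viable $W'\in\calK$, Lemma~\ref{lem:settled} and \eqref{eq:additive} give $x(W)+\beta_G(W)\ge x(W')+\beta_G(W')$.
\end{proof}

\section{The Complexity of Consistent Extensions of the D'Hondt Method}
\label{sec:hard}

In this section, $\calR$ is a consistent rule that satisfies JR and extends the D'Hondt method, and we fix a deterministic algorithm that outputs a winning committee of $\calR$. We show that, for suitable profiles $G$, the score $\beta_G$ is close enough to the PAV score to encode a hard problem. All ballots of $G$ will be pairs, and for such profiles the PAV score $\pav_G(W)$ counts $1$ for each ballot with one member in $W$, and $3/2$ for each ballot with two.

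Single votes for the members of $F$ do not affect comparisons within $\calK$. By JR, giving sufficiently many single votes to each of them places every winning committee in $\calK$. We use this without further comment.

\subsection{An Upper Bound from the D'Hondt Method}

Let $V\in\calK$, $a\in V\setminus F$, and $b\notin V$. Consider the party-list profile in which the list $\{a,b\}$ has $4$ votes, each candidate in $V-a$ forms a list with $3$ votes, and each remaining candidate forms a list with $2$ votes. The only possible winners are $V$ and $V-a+b$. We say that $V$ \emph{defends $a$ against $b$} if the algorithm outputs $V$ on this profile.

\begin{lemma}\label{lem:upper}
Let $V\in\calK$, and let $G$ be a profile of $g$ ballots, each of the form $\{a,b\}$ where $V$ defends $a$ against $b$. Let $V_0\in\calK$ be disjoint from all ballots of $G$. Then $\beta_G(V_0)$ is finite, and if we shift $\beta_G$ so that $\beta_G(V_0)=0$, then
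\[
\beta_G(W)\le\pav_G(W)\qquad\text{for all }W\in\calK.
\]
\end{lemma}

\begin{proof}
Sums over $e$ run over the ballots of $G$, with multiplicity, and $\delta>0$ is a small rational number. We also write $e$ for the profile consisting of the one ballot $e$.

\paragraph{Step 1.}
For each $e$, the D'Hondt method elects $V_0$ in the party-list profile $e+\one_{C\setminus e}+\delta\one_{V_0}$. By consistency, $V_0$ wins in the sum of these profiles. Theorem~\ref{thm:score} shows that $\beta_G(V_0)$ is finite and, as $\delta\to0$, that $\beta_G(V)\le\sum_e|V\cap e|=g$.

\paragraph{Step 2.}
Fix a ballot $e=\{a,b\}$ of $G$ and let $T=V-a$. Applying Theorem~\ref{thm:score} to the profile $e$, and using that $V$ defends $a$ against $b$, we get $\beta_e(T+a)\ge\beta_e(T+b)$. For rational $\lambda_e\in[1/2,1)$, let $y_e=\lambda_e\one_{C\setminus e}+\delta\one_T$. In the party-list profile $e+y_e$, the only possible winners are $T+a$ and $T+b$. One of them therefore maximizes $y_e(W)+\beta_e(W)$ over $\calK$, and hence $V=T+a$ does. After we add $\delta\one_V$ to $y_e$, it is the unique maximizer. So $V$ wins in $e+y_e+\delta\one_V+\Theta\one_F$ for large $\Theta$.

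By consistency, $V$ wins in the sum of these profiles over all $e$. Letting $\delta\to0$ in the conclusion of Theorem~\ref{thm:score}, we obtain for every $W\in\calK$ that
\[
\beta_G(W)\le\beta_G(V)+\sum_e\lambda_e\bigl(|W\cap e|-1\bigr)\le\sum_e\Bigl(1+\lambda_e\bigl(|W\cap e|-1\bigr)\Bigr).
\]
Choose $\lambda_e=1/2$ if $e\subseteq W$, and let $\lambda_e\to1$ otherwise. The right-hand side tends to $\pav_G(W)$.
\end{proof}

\subsection{A Lower Bound from Justified Representation}

JR says that an unelected candidate with many unrepresented supporters must be able to displace a typical committee member.

\begin{lemma}\label{lem:lower}
In the setting of Lemma~\ref{lem:upper}, assume that $g\ge2$. Let $W\in\calK$ satisfy $\beta_G(W)>-1$, let $d\notin W$, and suppose that $\ell$ ballots of $G$ contain $d$ and no member of $W$. For $w\in W\setminus F$, let
\[
\gamma_w=\max\{0,\ \beta_G(W-w+d)-\beta_G(W)\}.
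\]
Then $\gamma_w\le2g$ for all $w$, and $\sum_{w\in W\setminus F}\gamma_w\ge j\ell-3g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:upper}, every $W'\in\calK$ satisfies $\beta_G(W')\le3g/2<\beta_G(W)+2g$. This gives the first statement.

Let $x_d=2g$, let $x_w$ be a rational number slightly above $2g+\gamma_w$ for $w\in W\setminus F$, and let $x_c=0$ for $c\notin W+d$. Give each member of $F$ exactly $\theta=(g+x(C\setminus F))/j$ single votes. The profile $G+x$ has $9j\theta+j\theta=k\theta$ voters, so by JR all its winning committees lie in $\calK$.

The committee $W$ has a strictly higher score than every $W-w+d$ in $\calK$. Any other $W'\in\calK$ with $W'\neq W$ omits at least two members of $W+d$, so $x(W')\le x(W)-2g$, and its score is lower as well. By Theorem~\ref{thm:score}, $W$ wins. JR for the candidate $d$ now gives $2g+\ell<\theta$. Letting $x_w\to2g+\gamma_w$, we obtain
\[
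j(2g+\ell)\le g+2g+2gj+\sum_{w\in W\setminus F}\gamma_w ,
\]
which is the second statement.
\end{proof}

\subsection{The Reduction}

We can now prove our main result. We encode cliques by independent sets in the vertex--edge incidence graph, as in the hardness proofs for partial vertex cover in bipartite graphs \citep{AS14,JV15}. To find a copy of this graph to which Lemma~\ref{lem:upper} applies, we use a simple form of dependent random choice \citep{FS11}.

\begin{theorem}\label{thm:main}
If some consistent rule satisfies JR, extends the D'Hondt method, and is computable in polynomial time, then $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

\begin{proof}
We give a randomized polynomial-time algorithm for the NP-complete \textsc{Clique} problem \citep{Karp72}. The input is a graph with $n$ vertices and edge set $E$, and an integer $r$. We may assume that $4\le r\le n$ and that no vertex is isolated. Let
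\[
s=n-r+\tbinom r2,\quad \mu=2n+2,\quad g=2\mu|E|,\quad j=100gs^2,\quad k=10j,\quad m=k+3j^2n^2 ,
\]
and fix a set $F$ of $9j$ of the $m$ candidates. Our algorithm accepts only after it has found an $r$-clique. It therefore suffices to show that it finds one with constant probability whenever one exists.

\paragraph{Step 1.}
Choose $V\in\calK$ and $b_0\notin V$ uniformly at random. Let $N$ be the set of candidates $a\in V\setminus F$ that $V$ defends against $b_0$. The triples $(V,a,b)$ and $(V-a+b,b,a)$ are tested on the same profile, and exactly one of them passes the test. Hence $\mathbb{E}[|N|]=j/2$. Since $|N|\le j$, we have $|N|\ge j/4\ge n$ with probability at least $1/3$.

Call a pair in $V\setminus F$ \emph{poor} if there are fewer than $n^2$ candidates against which $V$ defends both of its members. Given $V$, a poor pair lies in $N$ with probability less than $1/(3j^2)$. So $N$ contains a poor pair with probability less than $1/6$.

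With probability at least $1/6$, therefore, $N$ has at least $n$ elements and no poor pair. This can be checked in polynomial time, and we reject if it fails. Otherwise, identify the vertices of the graph with a set $A\subseteq N$. For each edge $\{a,a'\}$, choose a distinct candidate against which $V$ defends both $a$ and $a'$, and identify it with this edge. Let $B$ be the set of these $|E|$ candidates.

Let $G$ consist of $\mu$ copies of the ballot $\{a,b\}$ for each vertex $a\in A$ and each edge $b\in B$ incident with it. Then $|G|=g$. Write $\deg(c)$ for the number of ballots of $G$ that contain $c$. Fix a set $Q$ of $j$ candidates outside $F\cup A\cup B$, and let $V_0=F\cup Q$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} apply, and we normalize $\beta_G$ accordingly.

\paragraph{Step 2.}
Choose distinct $f_1,\dots,f_s\in Q$ uniformly at random, and let $Q'=Q\setminus\{f_1,\dots,f_s\}$. For the analysis, suppose that $K^*\subseteq A$ is an $r$-clique. Let $d_1,\dots,d_s$ be the vertices outside $K^*$ together with the edges inside $K^*$. No ballot of $G$ contains two of them. Define $W_0=V_0$ and $W_i=W_{i-1}-f_i+d_i$, and let
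\[
\varepsilon_i=\min\{1,\ \pav_G(W_i)-\beta_G(W_i)\}.
\]
Then $\varepsilon_0=0$, and $\varepsilon_i\ge0$ by Lemma~\ref{lem:upper}. We claim that
\begin{equation}\label{eq:drift}
\mathbb{E}[\varepsilon_i\mid f_1,\dots,f_{i-1}]\le\varepsilon_{i-1}+\frac{10gs}{j}.
\end{equation}
This is clear if $\varepsilon_{i-1}=1$. Otherwise $\beta_G(W_{i-1})>-1$, and Lemma~\ref{lem:lower} applies to $W_{i-1}$ and $d_i$ with $\ell=\deg(d_i)\ge1$. Since $\pav_G(W_i)=\pav_G(W_{i-1})+\ell$, we have
\[
\varepsilon_i\le\varepsilon_{i-1}+\ell-\gamma_{f_i}.
\]
Indeed, if $\gamma_{f_i}>0$, the right-hand side equals $\pav_G(W_i)-\beta_G(W_i)$, and if $\gamma_{f_i}=0$, it is at least $1$. Fewer than $s$ members of $W_{i-1}\setminus F$ lie outside $Q$, so the $\gamma_w$ with $w\in W_{i-1}\cap Q$ sum to at least $j\ell-3g-2g(s-1)\ge j\ell-5gs$. The candidate $f_i$ is uniform in $W_{i-1}\cap Q$, a set of between $j/2$ and $j$ elements. Hence the conditional expectation of $\gamma_{f_i}$ is at least $\ell-10gs/j$, which proves \eqref{eq:drift}.

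It follows that $\mathbb{E}[\varepsilon_s]\le10gs^2/j=1/10$. Thus, with probability at least $9/10$,
\begin{equation}\label{eq:planted}
\beta_G(W_s)>\pav_G(W_s)-1.
\end{equation}

\paragraph{Step 3.}
Define single votes by
\[
x_c=\begin{cases}
g-\deg(c)+1 & \text{if }c\in A,\\
g-\deg(c) & \text{if }c\in B,\\
2g & \text{if }c\in Q',
\end{cases}
\]
and $x_c=0$ for all other $c\notin F$. Give each member of $F$ exactly $g+x(C\setminus F)$ single votes, so that all winning committees lie in $\calK$. The profile $G+x$ has polynomial size and does not depend on $K^*$. Compute a committee $W\in\calR(G+x)$, and accept if $K=A\setminus W$ is an $r$-clique.

We show that this happens whenever \eqref{eq:planted} holds. For $W'\in\calK$, let $\Phi(W')=x(W'\setminus F)+\pav_G(W')$, which is an integer. By Lemma~\ref{lem:upper}, Theorem~\ref{thm:score}, and \eqref{eq:planted},
\[
\Phi(W)\ge x(W\setminus F)+\beta_G(W)\ge x(W_s\setminus F)+\beta_G(W_s)>\Phi(W_s)-1.
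\]
Hence $\Phi(W)\ge\Phi(W_s)=g(2j-s)+n-r$. Let $J=W\cap(A\cup B)$, and let $\iota$ be the number of incident vertex--edge pairs inside $J$. Then
\[
\Phi(W)=g\bigl(2|W\cap Q'|+|J|\bigr)+|J\cap A|-(n+1)\iota .
\]
We have $2|W\cap Q'|+|J|\le2j-s$, and equality requires $Q'\subseteq W$ and $|J|=s$. Since $g>n$, equality must hold. It then follows that $\iota=0$ and $|J\cap A|\ge n-r$, that is, $|K|\le r$. As $\iota=0$, all edges in $J\cap B$ lie inside $K$. There are $s-(n-|K|)$ of them, so
\[
\tbinom{|K|}2-|K|\ \ge\ \tbinom r2-r .
\]
Because $r\ge4$, this forces $|K|=r$, and $K$ spans $\binom r2$ edges. Thus $K$ is an $r$-clique.

Altogether, the algorithm finds a clique with probability at least $\frac16\cdot\frac9{10}$ if there is one. Independent repetition places \textsc{Clique} in $\mathrm{RP}$.
\end{proof}

Any guarantee that implies JR, such as proportional or extended justified representation or core stability, can replace JR in Theorem~\ref{thm:main}. The D'Hondt method can be replaced as well. We have used it only on profiles in which one list has at most two candidates and all other lists have one. In the profiles with a two-candidate list, we needed only that its second quotient is at most half of its first.

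\begin{corollary}
Theorem~\ref{thm:main} remains true for every divisor method whose second divisor is at least twice its positive first divisor. In particular, it holds for the Sainte-Lagu\"e method.
\end{corollary}

None of the four requirements in Theorem~\ref{thm:main} can be omitted. PAV meets all of them except polynomial running time, and Phragm\'en's sequential rule all except consistency. The rule of Example~\ref{ex:additive} meets all except JR, and SIFT \citep{CP26} all except the D'Hondt method.

\section{Conclusion}
\label{sec:conclusion}

On party lists, consistency, proportionality, and easy counting go together. Once voters may approve candidates across party lines, they do not, and a fixed order of the candidates is no remedy. We have shown that a consistent rule that satisfies JR and counts single votes by plurality must maximize a score. If it also apportions seats by the D'Hondt method, this score is close enough to that of PAV to make winner determination intractable, unless $\mathrm{NP}=\mathrm{RP}$.

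Our argument leaves three questions open. The first is whether the result holds when the D'Hondt method is required only for lists of at least $k$ candidates. The second is whether consistency and extended justified representation already imply hardness for non-neutral rules, without reference to any apportionment method. The third is whether our reduction can be made deterministic.

\end{document}
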